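# Wick rotation under a sharp local Kato–Rellich condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Dungen, Paschke and Rennie proved that the Wick rotation $P$ of a pseudo-Riemannian spectral triple $(\mathcal A,H,D)$ gives a spectral triple. Their theorem and its successors require the anticommutator of $\operatorname{Re}D$ and $\operatorname{Im}D$ to be of lower order, and they also impose a global condition on it. We show that a local relative bound less than one suffices to obtain a spectral triple and a canonical $K$-homology class. The constant one is optimal. We also weaken by one full order the commutator axiom that makes $P$ itself self-adjoint, and show that the new order is optimal. Both results have versions for Hilbert $C^*$-modules. Finally, Wick rotation preserves smooth summability of local triples, whereas in general it can destroy even finite summability.

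## 1. Introduction

### 1.1 Previous results

Let $D$ be a closed, densely defined operator on a Hilbert space $H$, and let $\mathcal A$ be a $*$-algebra of bounded operators. Write
$$N=\tfrac12(DD^*+D^*D),\qquad R=\tfrac i2(D^2-D^{*2}),\qquad P=\tfrac1{\sqrt2}\big(e^{i\pi/4}D+e^{-i\pi/4}D^*\big),$$
taking closures of $N$ and $P$. The operator $P$ is the *Wick rotation* of $D$. Formally, $R=-\{\operatorname{Re}D,\operatorname{Im}D\}$ and $P^2=N+R$. Put
$$\Lambda=(1+N)^{1/2},\quad H_\infty=\bigcap_k\operatorname{dom}\Lambda^k,\quad \delta=[\Lambda,\cdot\,],\quad \mathrm{OP}^r=\Lambda^r\bigcap_k\operatorname{dom}\delta^k .$$

Van den Dungen, Paschke and Rennie [DPR, Theorem 5.1] proved that $(\mathcal A,H,P)$ is a spectral triple if the following hold for all $a\in\mathcal A$.

- **(1)** $N$ is essentially self-adjoint on $\operatorname{dom}DD^*\cap\operatorname{dom}D^*D$.
- **(2a)** $R$ preserves $H_\infty$, and $[N,R]\in\mathrm{OP}^2$.
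- **(2b)** $aR\Lambda^{-2}$ is compact.
- **(3)** $a$ preserves the domains of $D$ and $D^*$, and $[D,a]$, $[D^*,a]$ are bounded.
- **(4)** $a\Lambda^{-1}$ is compact.

Their proof uses the following convention, which we make explicit.

- **(0)** The operator identity $P^2=N+R$ holds on a core of $N$.

This does not restrict their theorem: if $P$ is self-adjoint and $R$ is defined on $H_\infty$, the identity holds on $H_\infty$. They also proved that smooth summability passes to $P$ if, in addition, $\Lambda^2(1+P^2)^{-1}$ is bounded [DPR, Theorem 5.6].

Van den Dungen and Rennie [DR] developed a second framework, on Hilbert modules. Its strongest form [D2] rests on the sum theorem of Lesch and Mesland [LM]. It requires $\operatorname{Re}D$ and $\operatorname{Im}D$ to be self-adjoint and weakly anticommuting, so that $R$ is globally of first order. To my knowledge, [DPR] and [D2] are the most general results so far. Both are used in the recent paper [dG].

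### 1.2 New results

Let $E$ be a countably generated Hilbert module over a $\sigma$-unital $C^*$-algebra $B$. Let $\mathcal A\subset\mathcal L(E)$ be a $*$-algebra of adjointable operators, with norm closure $A$. The algebras are ungraded, and $A$ is taken separable when we speak of $KK$-classes. In the even case $E$ is graded, $\mathcal A$ is even, and $D$ and all operator extensions are odd.

Let $D$ be closed, with $W=\operatorname{dom}D\cap\operatorname{dom}D^*$ dense. We assume that the closed operator
$$C=2^{-1/2}(D,D^*):W\to E\oplus E$$
is regular. This is automatic when $B=\mathbb C$. From now on $N:=C^*C$, so that $\operatorname{dom}\Lambda=W$. Under axiom (1) this is the previous $N$. The Wick rotation $P$ is the closure of the symmetric operator defined on $W$ by the formula above.

Let $\operatorname{Lip}(P)$ consist of those $a\in\mathcal L(E)$ for which $a$ and $a^*$ preserve $\operatorname{dom}P$ and $[P,a]$ extends to an element of $\mathcal L(E)$.

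**Definition.** For $a\in\operatorname{Lip}(P)$, the *local relative bound* $\beta(a)\in[0,\infty]$ is the infimum of all $c\ge0$ such that $aP\operatorname{dom}N\subset\operatorname{dom}P$ and, for some $c'$,
$$\|(PaP-aN)\xi\|\le c\|N\xi\|+c'\|\xi\|\qquad(\xi\in\operatorname{dom}N).$$

Since $P$ is closed, it suffices to check both requirements on a core of $N$. Under (0) we have $PaP-aN=aR+[P,a]P$, so $\beta(a)$ is simply the $N$-bound of $aR$. Our hypotheses are:

- **(H1)** $\mathcal A\subset\operatorname{Lip}(P)$.
- **(H2)** $a\Lambda^{-1}$ is compact for all $a\in\mathcal A$.
- **(H3)** $\beta(a)\le\|a\|$ on $\mathcal A$, and the continuous extension $\bar\beta$ of this seminorm to $A$ satisfies $\bar\beta(a)<\|a\|$ for $a\ne0$.

For example, (H3) holds if $\beta(a)\le c\|a\|$ on $\mathcal A$ for some $c<1$. Both earlier frameworks fall under the case $\beta=0$.

**Theorem A.** *Assume (H1)–(H3), and assume that $P$ is regular (automatic if $B=\mathbb C$). Then for every $a\in\mathcal A$,*
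$$a\operatorname{dom}P^*\subset\operatorname{dom}P\qquad\text{and}\qquad a(1+P^*P)^{-1/2}\ \text{is compact}.$$
*Consequently $P(1+P^*P)^{-1/2}$ defines a class in $KK^*(A,B)$. If $B=\mathbb C$, every self-adjoint extension of $P$ gives a spectral triple representing this class.*

If the deficiency indices differ, a spectral triple is obtained by extending $P\oplus(-P)$, with $\mathcal A$ acting as zero on the second summand.

For the next result put $K=(P\Lambda^{-1})^*(P\Lambda^{-1})-N\Lambda^{-2}\in\mathcal L(E)$. This is $\Lambda^{-1}R\Lambda^{-1}$, interpreted as a form.

**Theorem B.** *The operator $P$ is self-adjoint and regular in each of the following cases.*

1. *$P$ maps a core of $N$ into $\operatorname{dom}P$, and both $K$ and $\delta(K)$ lie in $\operatorname{Lip}(\Lambda)$.*
2. *(H1) and (H3) hold, and there is a sequence $a_n\in\mathcal A$ converging strongly to $1$ with $\sup_n\|[P,a_n]\|<\infty$.*

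*In either case, (H1)–(H3) imply that $(\mathcal A,E,P)$ is an unbounded Kasparov module.*

In the original setting these results give the following.

**Corollary.** *Assume (0), (3) and (4). Replace (2b) by the weaker condition that, for some $c<1$, each $aR$ has $N$-bound at most $c\|a\|$.*

1. *The conclusions of Theorem A hold, without axioms (1) and (2a).*
2. *If $R$ preserves $H_\infty$ and $[N,R]\in\mathrm{OP}^3$, then $(\mathcal A,H,P)$ is a spectral triple.*

*Both statements fail for $c=1$. The second also fails if $\mathrm{OP}^3$ is replaced by $\bigcap_{\varepsilon>0}\mathrm{OP}^{3+\varepsilon}$, even when (1) and (2b) hold.*

For summability we use a version of Rennie's notion of locality [Re]. Write $a\prec e$ if $0\le e\le1$ and $e$ is a two-sided unit for both $a$ and $[P,a]$. Call the triple *local* if for each $a\in\mathcal A$ there is $e\in\mathcal A$ with $a\prec e$. First-order differential operators with $\mathcal A=C_c^\infty(M)$ give local triples. Smooth summability is recalled in Section 6.

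**Theorem C.** *Under the hypotheses of part 2 of the Corollary, suppose that $(\mathcal A,H,D)$ is local and smoothly summable. Then $(\mathcal A,H,P)$ is smoothly summable, with the same spectral dimension.*

*Locality cannot be omitted: there is a smoothly summable triple satisfying all the axioms (0)–(4) whose Wick rotation is not finitely summable.*

Thus the extra boundedness hypothesis of [DPR, Theorem 5.6] is unnecessary for local triples, but cannot be deleted in general.

## 2. Preliminaries

We use the standard theory of regular operators [La, Chapters 9–10] and two further results.

**Hilsum's theorem** ([H, Theorem 3.2]; see also [D3, §2.2]). Let $P$ be regular and symmetric, let $\mathcal A\subset\operatorname{Lip}(P)$, and suppose that the two displayed properties in Theorem A hold. Such a module is called *half-closed*. Then the bounded transform of every regular extension $P\subset\hat P\subset P^*$ defines a Kasparov module, and its class is independent of $\hat P$.

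**The local–global principle** ([Pi], [KL, Theorem 4.2]). For a state $\omega$ of $B$, let $E^\omega$ be the Hilbert space obtained from $\omega(\langle\cdot,\cdot\rangle)$. A closed, densely defined symmetric operator $P$ is self-adjoint and regular if and only if all the induced closed operators $P^\omega$ on $E^\omega$ are self-adjoint.

The map $X\mapsto X^\omega$ is a $*$-homomorphism on $\mathcal L(E)$, and it preserves strong convergence of bounded sequences.

### Relative bounds

Put $Y_t=(N+t^2)^{-1}$ for $t\ge1$. Since $CY_t^{1/2}$ is an adjointable contraction,
$$\|PY_t^{1/2}\|\le\sqrt2,\qquad\|PY_t\|\le\sqrt2/t. \tag{2.1}$$
In particular, $P$ has $N$-bound zero.

Suppose $\beta(a)<\infty$, and write $R_a=PaP-aN$ on $\operatorname{dom}N$. For $b\in\operatorname{Lip}(P)$ we have $R_{ba}=bR_a+[P,b]aP$. Hence
$$\beta(ba)\le\|b\|\,\beta(a). \tag{2.2}$$
The module map $R_aY_t$ is bounded, and
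$$\limsup_{t\to\infty}\|R_aY_t\|\le\beta(a). \tag{2.3}$$
It is adjointable, because it is bounded and has the densely defined adjoint
$$(R_aY_t)^*v=(PY_t)^*a^*Pv-NY_ta^*v\qquad(v\in\operatorname{dom}P). \tag{2.4}$$

### Cutoffs

For any closed, densely defined symmetric $P$, the space $\operatorname{Lip}(P)$ is a unital Banach $*$-algebra in the norm $\|a\|+\|[P,a]\|$. By taking adjoints, its elements also preserve $\operatorname{dom}P^*$, with the same commutators.

For $h=h^*\in\operatorname{Lip}(P)$, Duhamel's formula gives $\|[P,e^{ish}]\|\le|s|\,\|[P,h]\|$. So if $f(x)=\int\hat f(s)e^{isx}ds$ lies in $C_c^\infty(\mathbb R)$, then $f(h)\in\operatorname{Lip}(P)$ and
$$\|[P,f(h)]\|\le\|[P,h]\|\int|s\hat f(s)|\,ds. \tag{2.5}$$
A *cutoff of $h$* is an operator $e=f(h)$ with $f\in C_c^\infty(\mathbb R\setminus\{0\})$ and $0\le f\le1$.

**Lemma 1.** *Let $h=h^*\in\operatorname{Lip}(P)$. There are $b_n\in\operatorname{Lip}(P)$ and cutoffs $e_n$ of $h$ such that $e_nb_n=b_n$, $\|b_n-h\|\to0$ and $\sup_n\|[P,b_n]\|<\infty$.*

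*Proof.* Choose $\varphi\in C_c^\infty(\mathbb R)$ with $\varphi(x)=x$ near $0$. Put $\varphi_n(x)=\varphi(nx)/n$ and $b_n=h-\varphi_n(h)$. Then $b_n\to h$ in norm. The integral $\int|s\hat\varphi_n(s)|\,ds$ is independent of $n$, so (2.5) bounds the commutators. Since $x-\varphi_n(x)$ vanishes near $0$, some cutoff of $h$ is a unit for $b_n$. ∎

**Lemma 2.** *Assume (H1) and (H3). Every cutoff $e$ of a self-adjoint $h\in\mathcal A$ satisfies $\beta(e)<1$. If (H2) holds, then $e\Lambda^{-1}$ is compact.*

*Proof.* Write $e=g(h)h$ with $g\in C_c^\infty(\mathbb R)$. This gives the compactness assertion.

Choose polynomials $q_n$ converging uniformly to $g$ on the spectrum of $h$. The elements $a_n=q_n(h)h\in\mathcal A$ converge to $e$. By (2.2),
$$\beta(e-a_n)\le\|g(h)-q_n(h)\|\,\beta(h)\to0.$$
Therefore $\beta(e)\le\lim\beta(a_n)=\bar\beta(e)<1$. ∎

**Lemma 3.** *Let $P$ be regular and symmetric. If $u_n\in\operatorname{dom}P$ converge to $u\in\operatorname{dom}P^*$ and $\sup_n\|Pu_n\|<\infty$, then $u\in\operatorname{dom}P$.*

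*Proof.* We have $\langle Pu_n,y\rangle\to\langle P^*u,y\rangle$ for $y\in\operatorname{dom}P$. By boundedness this holds for all $y\in E$. For $y\in\operatorname{dom}P^*$ it gives $\langle P^*u,y\rangle=\langle u,P^*y\rangle$. Thus $u\in\operatorname{dom}P^{**}=\operatorname{dom}P$. ∎

## 3. Proof of Theorem A

The main step is a local form of the range criterion for self-adjointness. The idea is that a cutoff acts as a strict contraction on $\operatorname{dom}P^*/\operatorname{dom}P$, and so has no nonzero fixed vector there.

**Proposition 4.** *Let $P$ be any regular symmetric operator, and let $h=h^*\in\operatorname{Lip}(P)$. Suppose that for every cutoff $e$ of $h$ there is $c<1$ with the following property: for all large $t$ there are $Z_\pm\in\mathcal L(E)$ with*
$$\|Z_\pm\|\le c,\qquad\operatorname{ran}(e+Z_\pm)\subset\operatorname{ran}(P\pm it). \tag{3.1}$$
*Then $h\operatorname{dom}P^*\subset\operatorname{dom}P$.*

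*Proof.* Fix a cutoff $e$. Choose $t$ so large that (3.1) holds and $\theta:=c+\|[P,e]\|/t<1$. Equip $\operatorname{dom}P^*$ with the inner product
$$\langle u,v\rangle_t=\langle u,v\rangle+t^{-2}\langle P^*u,P^*v\rangle .$$

The operators $(P\pm it)(t^2+P^*P)^{-1/2}$ are adjointable isometries. Hence $E=\operatorname{ran}(P\pm it)\oplus\mathcal K_\pm$, where $\mathcal K_\pm=\ker(P^*\mp it)$. Applying this decomposition to $(P^*+it)u$ yields von Neumann's formula
$$\operatorname{dom}P^*=\operatorname{dom}P\oplus\mathcal K_+\oplus\mathcal K_- .$$
The sum is orthogonal for $\langle\cdot,\cdot\rangle_t$.

Let $\xi=\xi_++\xi_-$ with $\xi_\pm\in\mathcal K_\pm$. Then
$$\langle\xi,\xi\rangle_t=2\langle\xi_+,\xi_+\rangle+2\langle\xi_-,\xi_-\rangle .$$
By (3.1), $e\xi_\pm=-Z_\pm^*\xi_\pm$, so $\langle e\xi_\pm,e\xi_\pm\rangle\le c^2\langle\xi_\pm,\xi_\pm\rangle$. In $E\oplus E$ we have
$$\big(e\xi,\ t^{-1}P^*e\xi\big)=\big(e\xi_++e\xi_-,\ ie\xi_+-ie\xi_-\big)+\big(0,\ t^{-1}[P,e]\xi\big).$$
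The inner product of the first summand with itself is
$$2\langle e\xi_+,e\xi_+\rangle+2\langle e\xi_-,e\xi_-\rangle\le c^2\langle\xi,\xi\rangle_t .$$
Therefore $\|e\xi\|_t\le\theta\|\xi\|_t$.

Since $e$ preserves $\operatorname{dom}P$, it induces an operator on $\operatorname{dom}P^*/\operatorname{dom}P$ of norm at most $\theta<1$. It follows that every $v\in\operatorname{dom}P^*$ with $ev=v$ belongs to $\operatorname{dom}P$.

Now let $u\in\operatorname{dom}P^*$, and take $b_n,e_n$ from Lemma 1. Since $e_nb_nu=b_nu$, we have $b_nu\in\operatorname{dom}P$. Moreover $b_nu\to hu\in\operatorname{dom}P^*$, and $Pb_nu=b_nP^*u+[P,b_n]u$ is bounded. Lemma 3 gives $hu\in\operatorname{dom}P$. ∎

*Proof of Theorem A.* It suffices to treat $a=h=h^*$. Let $e$ be a cutoff of $h$, and put $X_t=R_eY_t$. By Lemma 2 and (2.3), $\limsup_t\|X_t\|<1$.

**The domain inclusion.** The operator $e(P\mp it)Y_t$ maps $E$ into $\operatorname{dom}P$, and
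$$(P\pm it)\,e\,(P\mp it)Y_t=(PeP+t^2e)Y_t\mp it[P,e]Y_t=e+X_t\mp it[P,e]Y_t. \tag{3.2}$$
The last term has norm at most $\|[P,e]\|/t$. So (3.1) holds, and Proposition 4 applies.

**Compactness.** Fix $t$ with $\|X_t\|<1$. Let $v\in\operatorname{dom}P$ satisfy $ev=v$. Since $NY_t=1-t^2Y_t$, formula (2.4) gives
$$v+X_t^*v=(PY_t)^*ePv+t^2Y_tv .$$
Multiply by $e$ and invert $1+eX_t^*$ to obtain
$$v=(1+eX_t^*)^{-1}\,eY_t^{1/2}\Big((PY_t^{1/2})^*ePv+t^2Y_t^{1/2}v\Big). \tag{3.3}$$
The factor $eY_t^{1/2}$ is compact by Lemma 2.

Let $G=(1+P^*P)^{-1/2}$. Apply (3.3) with $e=e_n$ and $v=b_nG\xi$ for $\xi\in E$. Both $b_nG$ and $Pb_nG$ are adjointable, so $b_nG$ is compact. Hence so is the norm limit $hG$.

**The class.** Hilsum's theorem now gives the $KK$-class. Let $B=\mathbb C$, and let $\hat P$ be a self-adjoint extension of $P$. Each $a\in\mathcal A$ maps $\operatorname{dom}\hat P$ boundedly into $\operatorname{dom}P$ and has bounded commutator with $\hat P$. Hence $a^*a(1+\hat P^2)^{-1/2}$ is compact, and therefore so is $a(1+\hat P^2)^{-1/2}$. This is a spectral triple, and Hilsum's theorem identifies its class. ∎

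## 4. Proof of Theorem B and the Corollary

**Case 1.** We use the double commutator method for semibounded operators, which is classical on Hilbert spaces; see Robinson [Ro].

For $\xi\in\operatorname{dom}N$ and $\eta\in W$, the assumption $K\in\operatorname{Lip}(\Lambda)$ gives
$$\langle P\eta,P\xi\rangle=\langle\eta,(N+\Lambda K\Lambda)\xi\rangle .$$
Thus $P$ maps $\operatorname{dom}N$ continuously into $\operatorname{dom}P^*$, for the graph norms. It maps a core into the closed submodule $\operatorname{dom}P$, so it maps all of $\operatorname{dom}N$ there. Consequently
$$M:=\Lambda(1+K)\Lambda\subset1+P^2,\qquad\operatorname{dom}M:=\operatorname{dom}N. \tag{4.1}$$

Put $\chi_n=(1+\Lambda/n)^{-1}$ and $V_n=\Lambda\chi_n^2/n$. These are contractions, with $\chi_n\to1$ and $V_n\to0$ strongly. The resolvent identity, applied twice, gives
$$\chi_n^2K+K\chi_n^2-2\chi_nK\chi_n=[\chi_n,[\chi_n,K]]=n^{-2}\chi_n^2\,\delta^2(K)\,\chi_n^2 .$$
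By the definition of $K$, we also have $\chi_n^2+(P\chi_n)^*(P\chi_n)=(\Lambda\chi_n)(1+K)(\Lambda\chi_n)$. Combining these identities as forms on $W$, and extending by continuity, we get
$$\operatorname{Re}(M\chi_n^2)=\chi_n^2+(P\chi_n)^*(P\chi_n)+\tfrac12V_n\,\delta^2(K)\,V_n\quad\text{in }\mathcal L(E). \tag{4.2}$$

Let $\omega$ be a state, and let $u\in E^\omega$ be orthogonal to the range of $P^\omega+i$ or to that of $P^\omega-i$. By (4.1), $u$ is orthogonal to the range of $(M\chi_n^2)^\omega$. Then (4.2) gives
$$\|\chi_n^\omega u\|^2\le\tfrac12\|\delta^2(K)\|\,\|V_n^\omega u\|^2\to0 .$$
So $u=0$. Every $P^\omega$ is therefore self-adjoint, and the local–global principle applies.

**Case 2.** Identity (3.2) and the bound $\beta(e)<1$ used neither (H2) nor regularity of $P$. So (3.1) holds for $P$. It passes to each $P^\omega$, because $\operatorname{ran}(P^\omega\pm it)$ is closed. Also $\mathcal A^\omega\subset\operatorname{Lip}(P^\omega)$. Proposition 4, applied on $E^\omega$, shows that each $a_n^\omega$ maps $\operatorname{dom}(P^\omega)^*$ into $\operatorname{dom}P^\omega$.

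We finish with the usual completeness argument (compare [D1, Proposition 2.6]). For $u\in\operatorname{dom}(P^\omega)^*$, the vectors $a_n^\omega u$ converge to $u$, and their images under $P^\omega$ are bounded. By Lemma 3, $P^\omega$ is self-adjoint. The local–global principle applies again.

The last assertion of Theorem B follows from Theorem A. ∎

*Proof of the Corollary.* Axioms (3) and (4) give (H1) and (H2). By (0), the assumed relative bound gives (H3). Axiom (2b) does imply this bound, with $c=0$. Indeed, $aR\Lambda^{-2}$ is compact and the self-adjoint contractions $\Lambda^2Y_t$ tend strongly to $0$, so $\|aRY_t\|\to0$. Part 1 is now Theorem A.

For part 2, the bounded operator $K$ equals $\Lambda^{-1}R\Lambda^{-1}$ on $H_\infty$. The hypothesis gives $\operatorname{ad}_N^k(R)\in\mathrm{OP}^{k+2}$ for $k\ge1$. Hence $\Lambda^{-k}\operatorname{ad}_N^k(K)$ is bounded for every $k\ge0$. This is the standard characterisation of $K\in\bigcap_k\operatorname{dom}\delta^k$, recalled in [DPR, §2]. Case 1 of Theorem B applies.

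The optimality assertions are Examples 5 and 6 below. ∎

## 5. Optimality and scope

**Example 5 (the constant one).** Let $H=L^2(\mathbb T^2)\otimes\mathbb C^2$, $\mathcal A=C^\infty(\mathbb T^2)$ and $p_j=-i\partial_j$. With Pauli matrices $\sigma_j$ and $0\le c\le1$, consider the Fourier multiplier
$$D=\sigma_1p_1+i\big(c\,\sigma_1+\sqrt{1-c^2}\,\sigma_2\big)p_2 .$$
Then $N=p_1^2+p_2^2$ and $R=-2c\,p_1p_2$. Axioms (0), (1), (2a), (3) and (4) hold. We have $\beta(a)\le c\|a\|$, with equality for $a=1$.

For $0<c<1$ the Corollary applies, although both (2b) and weak anticommutation fail. For $c=1$, the operator $P=\sigma_1(p_1-p_2)$ has infinite-dimensional kernel, so $(1+P^*P)^{-1/2}$ is not compact.

**Example 6 (the order three).** Let $H=\ell^2(\mathbb N_0)$, with basis $(\epsilon_k)$, and let $\mathcal A$ be the finitely supported matrices. Let $Z\epsilon_k=w_k\epsilon_{k+1}$ be the closed weighted shift with
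$$w_k=(k+2)\log^2(k+2)\quad(k\ge0),\qquad w_{-1}=0 .$$
Put $D=\sqrt2e^{-i\pi/4}Z$. Then
$$P=Z+Z^*,\qquad N=\operatorname{diag}(w_k^2+w_{k-1}^2),\qquad R=Z^2+Z^{*2}.$$
Finitely supported sequences form a core for $N$ and for $P$. Axioms (0), (1), (2b), (3) and (4) are immediate, and $R$ preserves $H_\infty$.

The eigenvalues $\lambda_k$ of $\Lambda$ satisfy $\lambda_k\asymp w_k$ and $\lambda_{k+2}-\lambda_k=O(\log^2(k+2))$. Thus $\delta^j([N,R])$ is a band matrix with entries $O(\lambda_k^3\log^{2j+2}(k+2))$. Hence $[N,R]\in\mathrm{OP}^{3+\varepsilon}$ for every $\varepsilon>0$.

Nevertheless $P$ is not self-adjoint, by Berezanskii's classical log-concavity argument, which we recall. Suppose that $w_ku_{k+1}+w_{k-1}u_{k-1}=0$ for $k\ge1$. Since $w_{k-1}w_{k+1}\le w_k^2$,
$$w_{k+1}|u_{k+1}|^2\le w_{k-1}|u_{k-1}|^2 .$$
As $\sum1/w_k<\infty$, every such sequence lies in $\ell^2$. Let $u$ and $v$ be the solutions with initial values $(1,0)$ and $(0,1/w_0)$. Then $P^*u=0$ and $P^*v=\epsilon_0$. So $\langle u,P^*v\rangle=1\ne\langle P^*u,v\rangle$, and $P^*$ is not symmetric.

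This example also shows that the hypotheses of Theorem A do not force $P$ itself to be self-adjoint. If instead $w_k=k+1$, then $[N,R]\in\mathrm{OP}^3\setminus\mathrm{OP}^2$. In that case part 2 of the Corollary applies and (2a) fails.

### Necessity of (H3)

Suppose first that $D$ is regular and symmetric, so that $P=D$ and $N=P^*P$. If $(\mathcal A,E,P)$ is half-closed, then $R_a=[P,a]P$ and $\beta=0$ on $\mathcal A$. So for symmetric $D$, conditions (H1)–(H3) are equivalent to half-closedness.

For unital triples, (H3) says exactly that both Wick rotations are elliptic, in the following sense. Let $P_+=P$, and let $P_-$ be the closure of $2^{-1/2}(e^{-i\pi/4}D+e^{i\pi/4}D^*)$ on $W$.

**Proposition 7.** *Let $B=\mathbb C$ and $1\in\mathcal A\subset\operatorname{Lip}(P)$. Suppose that $K\in\operatorname{Lip}(\Lambda)$, and that each $P_\pm$ maps a core of $N$ into $\operatorname{dom}P_\pm$. Then (H3) holds if and only if $P_+$ and $P_-$ are both self-adjoint with domain $W$.*

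*Proof.* By (2.2), (H3) is equivalent to $\beta(1)<1$. On $W$ we have
$$\|\xi\|^2+\|P_\pm\xi\|^2=\langle\Lambda\xi,(1\pm K)\Lambda\xi\rangle .$$
As in (4.1), $N\pm R\subset P_\pm^2$, where $R=K\Lambda^2+\delta(K)\Lambda$ on $\operatorname{dom}N$.

If $\beta(1)<1$, the Kato–Rellich theorem makes $N\pm R$ self-adjoint on $\operatorname{dom}N$. It therefore equals its symmetric extension $P_\pm^2$. So $1+P_\pm^2$ is surjective and $P_\pm$ is self-adjoint. Interpolation gives $\operatorname{dom}P_\pm=W$.

Conversely, suppose that both domains equal $W$. The closed graph theorem gives $1\pm K\ge\varepsilon$ for some $\varepsilon>0$. Hence $\beta(1)\le\|K\|<1$. ∎

### Indefinite Kasparov modules

The modules of [D2] over ungraded algebras satisfy our hypotheses with $\beta=0$. This inclusion uses the Lesch–Mesland theorem and does not reprove it.

By [LM, Theorem 2.6], $P$ is self-adjoint and regular on $W$, its graph norm is equivalent to that of $C$, and the domain of the anticommutator is a core. The graph of $C$ is the closed range of the adjointable map $(1,C)(P+i)^{-1}$, so $C$ is regular. Weak anticommutation extends $R$ to a bounded map $W\to E$ with
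$$\langle P\eta,P\xi\rangle=\langle C\eta,C\xi\rangle+\langle\eta,R\xi\rangle\qquad(\xi,\eta\in W).$$
Thus $\operatorname{dom}P^2=\operatorname{dom}N$ and $\beta=0$. Conditions (H1) and (H2) are part of the definition in [D2].

### Manifolds

Let $D$ be the closed Dirac operator of a time- and space-oriented pseudo-Riemannian spin manifold, with any spacelike reflection. Let $\mathcal A$ be the compactly supported smooth functions. The differential expressions for $N$ and $P^2$ have the same elliptic principal symbol [DPR, §3].

Local elliptic regularity gives $W\subset H^1_{\rm loc}$ and $\operatorname{dom}N\subset H^2_{\rm loc}$, while $H^1_{\rm comp}\subset W$. Hence (H1) and (H2) hold, and $aP\operatorname{dom}N\subset W$. Each $R_a$ is a compactly supported operator of order at most one, so $\beta=0$.

Our hypotheses therefore need neither completeness nor bounded geometry, both of which are assumed for this example in [DPR] and [D2]. This supplies the framework for general metrics asked for in the introduction of [DPR]. For manifolds, the existence of the resulting $K$-homology class is itself classical [BDT].

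## 6. Proof of Theorem C

We recall the definitions from [CGRS] and [DPR]. Let $\Theta\ge1$ be self-adjoint and let $p\ge1$. For $s=p+1/n$ put
$$\mathcal Q_n(T)^2=\|T\|^2+\|T\Theta^{-s/4}\|_2^2+\|T^*\Theta^{-s/4}\|_2^2,$$
where $\|\cdot\|_2$ is the Hilbert–Schmidt norm. The algebra $\mathcal B_2(\Theta)$ consists of the bounded operators for which all $\mathcal Q_n$ are finite. The algebra $\mathcal B_1(\Theta)\subset\mathcal L(H)$ is the completion of the span of products of two elements of $\mathcal B_2(\Theta)$, in the norms
$$\mathcal P_n(T)=\inf\Big\{\sum_i\mathcal Q_n(T_i)\mathcal Q_n(T_i'):T=\sum_iT_iT_i'\Big\}.$$
We use the following characterisation from [CGRS, §2], which is also used in the proof of [DPR, Theorem 5.6]. An operator $T$ lies in $\mathcal B_1^\infty(\Theta)$ if and only if it preserves $\bigcap_k\operatorname{dom}\Theta^k$ and
$$\operatorname{ad}_\Theta^k(T)\,\Theta^{-k/2}\in\mathcal B_1(\Theta)\qquad\text{for all }k\ge0. \tag{6.1}$$

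The spectral dimension relative to $\Theta$ is the infimum of those $s$ for which $a\Theta^{-s/2}$ is trace class for all $a\in\mathcal A$. Put
$$S^0=\mathcal A\cup[D,\mathcal A]\cup[D^*,\mathcal A],\qquad S^{k+1}=[N,S^k]\cup[R,S^k].$$
The triple $(\mathcal A,H,D)$ is *smoothly summable* if it has finite spectral dimension $p$ relative to $\Lambda^2$, and $S^k\subset\mathcal B_1^\infty(\Lambda^2)\Lambda^k$ for all $k$. In particular, $S^k\subset\mathrm{OP}^k$.

By the Corollary, $P$ is self-adjoint. Put $\Delta=1+P^2$. We must show that the spectral dimension relative to $\Delta$ is $p$, and that $\mathcal A\cup[P,\mathcal A]\subset\mathcal B_1^\infty(\Delta)$.

By Section 4, the operator $M=\Lambda^2+R$ lies in $\mathrm{OP}^2$, and $M\subset\Delta$. So $\Delta^k\Lambda^{-2k}$ is bounded for every integer $k\ge0$. By interpolation,
$$\Delta^{s/2}\Lambda^{-s}\ \text{is bounded for all }s\ge0. \tag{6.2}$$

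**Step 1: supports.** If $a\prec e$, then $Pa=ePa$ on $\operatorname{dom}P$. Choose a chain $a\prec e_1\prec e_2\prec\cdots$ in $\mathcal A$. Applying this identity twice, and then taking adjoints, gives
$$Me_j=e_{j+2}Me_j,\qquad e_jM=e_jMe_{j+2}\qquad\text{on }H_\infty .$$
By induction, $e_{2k+1}$ is a two-sided unit for $\operatorname{ad}_M^k(b)$, where $b=a$ or $b=[P,a]$.

**Step 2: local elliptic regularity.** We claim that
$$\Lambda^sa\Delta^{-s/2}\ \text{is bounded for all }a\in\mathcal A,\ s\ge0. \tag{6.3}$$
Keep the chain from Step 1. Since $\beta(e_1)<1$, we can choose $t$ with $\|e_1R(\Lambda^2+t^2)^{-1}\|<1$. The algebra $\mathrm{OP}^0$ is inverse closed [DPR, §2]. Hence $L=\Lambda^2+t^2+e_1R$ has an inverse in $\mathrm{OP}^{-2}$. Using $e_1a=a$, we compute
$$La=aM+F,\qquad F:=e_1[M,a]+\big([\Lambda^2,e_1]+t^2\big)a\in\mathrm{OP}^1 .$$
By Step 1, $F=Fe_3$. Thus
$$a=L^{-1}aM+L^{-1}Fe_3. \tag{6.4}$$
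This identity extends by continuity from $H_\infty$ to every space $H^r$, $r\in\mathbb R$, of the Sobolev scale of $\Lambda$.

We show by induction on $k$ that every element of $\mathcal A$ maps $\operatorname{dom}\Delta^{k/2}$ into $H^k$. This is trivial for $k=0$. Let $k\ge1$ and $u\in\operatorname{dom}\Delta^{k/2}$. By induction, $e_3u\in H^{k-1}$. Also $aMu\in H^{k-2}$:

- If $k=1$, then $Mu\in H^{-1}$, because $\langle Mu,\xi\rangle=\langle u,\xi\rangle+\langle Pu,P\xi\rangle$ for $\xi\in H_\infty$.
- If $k\ge2$, then $Mu=\Delta u\in\operatorname{dom}\Delta^{(k-2)/2}$, and the induction hypothesis applies.

Now (6.4) gives $au\in H^k$. The closed graph theorem and interpolation yield (6.3).

**Step 3: dimension.** We have
$$a\Lambda^{-s}=(a\Delta^{-s/2})(\Delta^{s/2}\Lambda^{-s}),\qquad a\Delta^{-s/2}=(a\Lambda^{-s})(\Lambda^se_1\Delta^{-s/2}).$$
By (6.2) and (6.3), the two spectral dimensions agree.

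**Step 4: smooth summability.** Let $b=a$ or $b=[P,a]$. Since $b=be_1\in\mathrm{OP}^0$, statements (6.2) and (6.3) show that $b$ preserves $\bigcap_k\operatorname{dom}\Delta^k$. On that space $\Delta$ agrees with the extension of $M$ to the Sobolev scale. Fix $k$, and put $e=e_{2k+1}$. By Step 1,
$$\operatorname{ad}_\Delta^k(b)\Delta^{-k/2}=eTG,\qquad T:=\operatorname{ad}_M^k(b)\Lambda^{-k},\quad G:=\Lambda^ke\Delta^{-k/2}.$$
Here $G$ is bounded. Also $T\in\mathcal B_1(\Lambda^2)$, since $\operatorname{ad}_M^k(b)$ lies in the span of $S^k$. By (6.1), it remains to show that $T\mapsto eTG$ maps $\mathcal B_1(\Lambda^2)$ into $\mathcal B_1(\Delta)$.

Let $T=T_1T_2$ with $T_i\in\mathcal B_2(\Lambda^2)$. Put $U_1=T_1^*e$ and $U_2=T_2G$. For $s=p+1/n$,
$$U_1\Delta^{-s/4}=(T_1^*\Lambda^{-s/2})(\Lambda^{s/2}e\Delta^{-s/4}),\qquad U_2\Delta^{-s/4}=(T_2\Lambda^{-s/2})(\Lambda^{k+s/2}e\Delta^{-k/2-s/4}).$$
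By (6.3), $\|U_i\|+\|U_i\Delta^{-s/4}\|_2\le c_n\mathcal Q_n^{\Lambda^2}(T_i)$, with $c_n$ independent of $T_i$.

For any bounded $U$ we have $\mathcal Q_n^\Delta(|U|)^2=\|U\|^2+2\|U\Delta^{-s/4}\|_2^2$. So the polarisation identity
$$eTG=U_1^*U_2=\tfrac14\sum_{j=0}^3i^{-j}\,|U_1+i^jU_2|^2$$
expresses $eTG$ as a combination of squares of elements of $\mathcal B_2(\Delta)$. Rescaling $T_1$ and $T_2$ so that their $\mathcal Q_n$-norms agree, we obtain
$$\mathcal P_n^\Delta(eTG)\le c_n'\,\mathcal Q_n^{\Lambda^2}(T_1)\,\mathcal Q_n^{\Lambda^2}(T_2).$$
Taking sums, infima and limits proves the required inclusion. This proves the first assertion of Theorem C.

**Step 5: a non-local counterexample.** Take the harmonic oscillator $D=\frac d{dx}+x$ on $L^2(\mathbb R)$. Let $\mathcal A$ consist of the smooth functions which vanish at infinity together with all their derivatives. Here
$$N=-\partial^2+x^2,\qquad R=i(1+2x\partial),\qquad P=i\partial+x .$$
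The operator $N$ has eigenvalues $2n+1$, with normalised Hermite eigenfunctions $\psi_n$, and $x,\partial\in\mathrm{OP}^1$. Axioms (0), (1), (2a), (3) and (4) hold as in [DPR, §4.3]. The operator $aR\Lambda^{-2}$ is compact for compactly supported $a$, because $aR\Lambda^{-1}$ is then bounded. Since $R\Lambda^{-2}$ is bounded, uniform approximation gives (2b) for all $a\in\mathcal A$.

The operator $\Lambda^{-s}$ is trace class for $s>2$. For $a_\varepsilon=(1+x^2)^{-\varepsilon/2}\in\mathcal A$, Jensen's inequality gives $\langle\psi_n,a_\varepsilon\psi_n\rangle\ge(n+\tfrac32)^{-\varepsilon/2}$. So $a_\varepsilon\Lambda^{-s}$ is not trace class for $s\le2-\varepsilon$. The spectral dimension is therefore $p=2$.

For this $p$ we have $\mathcal B_1(\Lambda^2)=\mathcal L(H)$ and $\mathcal B_1^\infty(\Lambda^2)=\mathrm{OP}^0$. By induction, every element of $S^k$ has the form $\sum_{j+l\le k}a_{jl}\,x^j\partial^l$ with $a_{jl}\in\mathcal A$. Hence $S^k\Lambda^{-k}$ consists of bounded operators for every $k$. Since $[N,S^k]\subset S^{k+1}$, criterion (6.1) shows that the triple is smoothly summable.

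On the other hand, $P=e^{ix^2/2}(i\partial)e^{-ix^2/2}$. So $a\Delta^{-s/2}$ is unitarily equivalent to $a(1-\partial^2)^{-s/2}$, which can be Hilbert–Schmidt only if $a\in L^2(\mathbb R)$. Since $a_{1/2}\notin L^2(\mathbb R)$, the Wick rotation is not finitely summable. ∎
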